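\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{proposition}[theorem]{Proposition}
 \newtheorem{lemma}[theorem]{Lemma}
 \newtheorem{fact}[theorem]{Fact}
 \newtheorem*{introA}{The maximal number}
 \newtheorem*{introB}{The density formula}
\theoremstyle{definition}
 \newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\boldsymbol{Z}}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The number of spherical metrics on a torus]
{The number of spherical metrics on a torus\\ with one conical point of odd angle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 34M35; Secondary 33E10, 34E20, 35J61}

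\begin{document}
\begin{abstract}
We count the Lam\'e equations of integral order $n$ with unitary monodromy on a given torus, that is, the families of spherical metrics with one conical point of angle $2\pi(2n+1)$. The maximum over all tori is shown to be $n/2+O(1)$, which proves a conjecture of Chou, Wang and Wu up to an additive constant. The growth rate in $n$ is also determined for each fixed torus.
\end{abstract}
\maketitle

\section*{Introduction}
Let $L$ be a lattice in $\C$ and $n$ a positive integer. The following three sets are in one-to-one correspondence (\cite{CLW}):
\begin{enumerate}
\item The conformal metrics of curvature $1$ on $\C/L$ whose only conical point is at $0$ and has angle $2\pi(2n+1)$, up to scaling of the developing map.
\item The scaling families of solutions of $\triangle u+e^u=8\pi n\delta_0$ on $\C/L$.
\item The numbers $B\in\C$ for which the Lam\'e equation
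\begin{equation}\tag{$*$}\label{eq:lame}
   y''=\bigl(n(n+1)\wp(z)+B\bigr)y
\end{equation}
has unitary monodromy.
\end{enumerate}
We denote their cardinality by $m_n(L)$, and set $M_n:=\max_L m_n(L)$.

The number $m_n(L)$ depends on the shape of the torus. Lin and Wang \cite{LW} proved that $M_1=1$. Rectangular tori have $m_n=0$ for all $n$ (\cite{CL1}). The space of all these spherical tori was described by Eremenko, Mondello and Panov \cite{EMP}. Recently Chen and Lin \cite{CL2} proved that $M_n\le n$. Chou, Wang and Wu \cite{CWW} then showed that $m_n(L)$ counts the overlaps of $n(n+1)/2$ curvilinear triangles in the upper half-plane. From computations for $n\le 8$, they conjectured (\cite[Conjecture~1.4]{CWW}) that
\[
   M_n=2+\left\lfloor\frac{n-1}{2}\right\rfloor\qquad(n\ge2).
\]
We shall prove this up to a bounded error:

\begin{introA}
There is an absolute constant $C$ such that
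\[
   \left|M_n-\frac n2\right|\le C\qquad\text{for all $n\ge1$}.
\]
\end{introA}

Our proof does not give the value of $C$, so the exact form of the conjecture remains open.

On a fixed torus, the growth of $m_n$ is governed by the mirror symmetries. Suppose that $L$ is not rectangular. Then the half-period values $e_1,e_2,e_3$ of $\wp$ span a triangle. In Section~\ref{sec:arms} we shall attach to its vertices positive numbers
\[
  \ell_i=\frac1\pi\left|\int_{E_*}^{e_i}
   \sqrt{\frac{x-E_*}{(x-e_1)(x-e_2)(x-e_3)}}\,dx\right|\qquad(i=1,2,3),
\]
where $E_*$ is a point of the triangle at which the three integrals are purely imaginary. They satisfy $\ell_1+\ell_2+\ell_3=1$. A vertex is called \emph{symmetric} if the two sides meeting there have equal length.

\begin{introB}
For every non-rectangular lattice $L$,
\[
   \lim_{n\to\infty}\frac{m_n(L)}{n}
    =\frac12\sum_{e_i\ \mathrm{symmetric}}\ell_i .
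\]
Thus $m_n(L)$ grows linearly if $L$ is rhombic, and is $o(n)$ otherwise. The limit equals $1/2$ only for the hexagonal lattice.
\end{introB}

The proofs go through the $2n+1$ Lam\'e functions. Each of them has a sign, and $m_n$ is at most $n$ minus the number of negative ones. For large $n$, almost all Lam\'e eigenvalues occur in close pairs. A pair contains a negative member unless a certain phase is nearly a multiple of $\pi$, and this cannot happen for two consecutive pairs.

Section~\ref{sec:prelim} collects the facts on monodromy that we need. The degree inequality is proved in Section~\ref{sec:degree}. In Section~\ref{sec:arms}, we study the three arcs along which the pairs lie. In Section~\ref{sec:upper}, we shall prove the upper bound for $M_n$, using the Liouville--Green estimate recalled in the Appendix. In Section~\ref{sec:rhombic}, we construct unitary equations on rhombic tori, and obtain the lower bound and the density formula.

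\section{Preliminaries}\label{sec:prelim}
All solutions of \eqref{eq:lame} are meromorphic on $\C$, and $L$ acts on them by translation. The following is classical; see \cite{CLW} and \cite[Section~2]{CWW}.

\begin{fact}\label{fact:spec}
There is a polynomial $P_n(B)$ of degree $2n+1$ such that the monodromy of \eqref{eq:lame} is diagonalizable if and only if $P_n(B)\ne0$. Its roots are simple for a dense set of lattices.

For each point of the curve $\mathcal C=\{W^2=P_n(B)\}$ there is a solution $y$ with $y(z+\omega)=\lambda_\omega y(z)$ $(\omega\in L)$, such that $\Phi=y(z)y(-z)$ is polynomial in $B$ and $W$ is the Wronskian of $y(z)$ and $y(-z)$. The multipliers are holomorphic on $\mathcal C$, and
\begin{equation}\label{eq:mult}
  \frac{d\log\lambda_\omega}{dB}=\frac1W\int_z^{z+\omega}\Phi\,dz,\qquad
  \lambda_\omega^2=\exp\Bigl(W\int_z^{z+\omega}\frac{dz}{\Phi}\Bigr).
\end{equation}
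At the single end of $\mathcal C$ we have $\log|\lambda_\omega|=\Re(\omega\sqrt B)+O(1)$ for a suitable branch of $\sqrt B$.
\end{fact}

Let $\omega_1,\omega_2,\omega_3$ be generators of $L$ with sum $0$. Throughout, $(i,j,k)$ denotes a permutation of $(1,2,3)$, and $\I=\sqrt{-1}$. Let $\varphi=z^{n+1}(1+O(z^2))$ be the solution of \eqref{eq:lame} which vanishes at the origin. We set
\[
    D_i(B):=(\varphi^2)'(\omega_i/2).
\]
Since $\varphi(-z)=(-1)^{n+1}\varphi(z)$, this entire function is the Wronskian of $\varphi(z)$ and $\varphi(z+\omega_i)$, up to a sign depending only on $n$. (Wronskians of recessive solutions along the edges of a triangulation are used in this way in \cite{GMN}.)

Complete $\varphi$ to a basis by a suitably normalized solution $\chi$ of the opposite parity. The map $z\mapsto-z$ conjugates the translation $T_i$ by $\omega_i$ to its inverse. Hence $T_i$ has equal diagonal entries in this basis. The $D_i$ have no common zero, for otherwise $\varphi'/\varphi$ would be an elliptic function all of whose residues are positive. As the $T_i$ commute, there are entire functions $h_i$ and $q$ with
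\begin{equation}\label{eq:T}
   T_i=\begin{pmatrix}h_i&qD_i\\ D_i&h_i\end{pmatrix},\qquad h_i^2-qD_i^2=1 .
\end{equation}
The functions $q$ and $P_n$ vanish at the same points, and $\lambda_{\omega_i}=h_i+D_i\sqrt q$. From $T_1T_2T_3=\mathrm{id}$ we get
\begin{equation}\label{eq:cos}
   -D_k=h_iD_j+h_jD_i,\qquad\text{hence}\qquad
   2h_iD_jD_k=D_i^2-D_j^2-D_k^2 .
\end{equation}
It follows that
\begin{equation}\label{eq:heron}
   4q\,(D_1D_2D_3)^2=\prod_{\pm,\pm}(D_1\pm D_2\pm D_3).
\end{equation}

\section{A degree inequality}\label{sec:degree}
At a zero of $q$ we have $h_i=\pm1$ and $\sum h_iD_i=0$. So $\omega_i\mapsto h_iD_i$ defines an $\R$-linear map of $\C$.

\begin{definition}
A simple zero of $q$ is called a \emph{negative root} if this map has negative determinant. The number of negative roots is denoted by $\nu_n(L)$.
\end{definition}

The next lemma is due to Chen and Lin \cite{CL2} (see also \cite[Section~1.3]{CWW}). We include a proof which, like theirs, uses finite part integrals.

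\begin{lemma}\label{lem:sign}
Suppose that \eqref{eq:lame} has unitary monodromy. Let $I,I'$ be the periods of $\Phi\,dz$ over a positively oriented basis of $L$. Then $\Im(\bar II')<0$.
\end{lemma}
\begin{proof}
Put $y_\pm(z)=y(\pm z)$. Writing $y$ in the basis $\varphi,\chi$, we see that $|y_+|^2-|y_-|^2$ is bounded, and that $y_\pm^2\,dz$ and $\Phi\,dz$ have no residues. By \eqref{eq:T}, the unitary character $\lambda^2$ is non-trivial. So $y_\pm^2$ has a primitive with multipliers $\lambda^{\pm2}$.

Apply Stokes' theorem on the torus with the disc $|z|<s$ removed. A primitive with Laurent series $\sum a_lz^l$ contributes $-\pi\sum l|a_l|^2s^{2l}$ on the circle, and this has no constant term in $s$. Only the primitive of $\Phi$ has periods. Comparing constant terms, we obtain
\[
  0<\int_{\C/L}\bigl(|y_+|^4+|y_-|^4-2|\Phi|^2\bigr)\,dA=-2\Im(\bar II').\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:degree}
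For every lattice, $m_n(L)\le n-\nu_n(L)$.
\end{proposition}
\begin{proof}
Consider $F=(\log|\lambda_{\omega_1}|,\log|\lambda_{\omega_2}|)\colon\mathcal C\to\R^2$. We orient $\R^2$ so that $u\mapsto(\Re\omega_1u,\Re\omega_2u)$ preserves orientation. The zeros of $F$ are the points $W=0$, together with two points over each unitary value of $B$. By \eqref{eq:mult} and Lemma~\ref{lem:sign}, the latter are non-degenerate and have local degree $-1$.

Hence unitary values persist under small changes of $L$, and so do negative roots. We may therefore assume that $P_n$ has simple roots. Then $F$ is a proper map of degree $1$ on a smooth curve.

At a point $W=0$ we have $\Phi=\pm y^2$, and $y\int dz/\Phi$ is a second solution. The monodromy is not scalar, so $dz/\Phi$ has a non-zero period. By \eqref{eq:mult}, $dF\ne0$ there, and the local degree is at most $1$. At a negative root, $w=\sqrt q$ is a local coordinate and $d\log\lambda_{\omega_i}=h_iD_i\,dw$, so the local degree is $-1$. Summing, we get $1\le(2n+1-2\nu_n)-2m_n$.
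\end{proof}

\section{The triangle and its arms}\label{sec:arms}
From now on, we take
\[
  L=\Z+\tau\Z,\qquad\tau=\theta+\I Y,\qquad 0\le\theta\le\tfrac12,\quad Y\ge\tfrac34,
\]
and $(\omega_1,\omega_2,\omega_3)=(1,-\tau,\tau-1)$. Up to reflection, every torus occurs with $|\tau|\ge1$. The letters $c,C$ denote positive constants, and $f\asymp g$ means $cg\le f\le Cg$.

Let $\Delta$ be the closed triangle with vertices $e_i=\wp(\omega_i/2)$. It degenerates only for $\theta=0$, and then $e_2<e_3<e_1$. We have
\[
  |e_1-e_2|\asymp|e_1-e_3|\asymp1,\qquad \eps:=|e_2-e_3|\asymp e^{-\pi Y}.
\]
The angle of $\Delta$ at $e_2$ is comparable to $\theta$, and is $\pi\theta+o(1)$ as $Y\to\infty$. We put
\[
  \Pi(x)=(x-e_1)(x-e_2)(x-e_3),\qquad \rho_i(E)=|E-e_i|,\qquad \rho=\min_i\rho_i .
\]

\subsection*{The periods}
Let $\theta>0$, and let $H$ be the component of $\wp^{-1}(\overline{\C}\setminus\Delta)$ containing $0$. It is a curvilinear hexagon with vertices $\pm\omega_i/2$, as one sees by continuity from the hexagonal lattice. For $E\in\Delta$, we define odd functions on $H$ by
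\[
   p=\sqrt{\wp-E}=\frac1z+O(z),\qquad
   G=z\exp\int_0^z\Bigl(p-\frac1z\Bigr)dz,
\]
and we set $g_i(E):=G(\omega_i/2)$. These functions are holomorphic in $E$ and $\tau$, and extend to $\theta=0$ by continuity. Also set
\[
   A_i(E):=\frac12\int_E^{e_i}\sqrt{\frac{x-E}{\Pi(x)}}\,dx ,
\]
integrated along the segment. The integrand is $p\,dz$ in the variable $x=\wp(z)$. Push the sides of $\Delta$ onto the three segments, and use the residue at infinity. For a suitable choice of the signs of the $A_i$, this gives
\begin{equation}\label{eq:A}
   A_1+A_2+A_3=\frac{\pi\I}2,\qquad
   \log\frac{g_k}{g_j}=\pm A_i+(\text{an imaginary constant}).
\end{equation}
For a given permutation $(i,j,k)$, we define
\[
  \kappa:=\frac{2}{\pi\I}\log\frac{g_k}{g_j},\qquad
  t:=\frac{d\log(g_i/g_j)}{d\log(g_k/g_j)},\qquad
  \mu:=\frac{(E-e_i)(e_j-e_k)}{(E-e_k)(e_j-e_i)} .
\]
If $E_0\in\Delta$ is not a vertex, all these functions continue to the disc
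\[
   U(E_0):=\{|E-E_0|<c_0\rho(E_0)\},
\]
where $c_0$ is a small absolute constant.

\begin{lemma}\label{lem:t}
Let $\theta>0$, and let $E\in\Delta$ not be a vertex. Then $t$ or $\bar t$ lies in the ideal triangle with vertices $0,1,\infty$, and
\begin{equation}\label{eq:angles}
  \pi\Re t\ge\angle Ee_ie_k+\angle Ee_je_k,\qquad
  \pi(1-\Re t)\ge\angle Ee_ie_j+\angle Ee_ke_j .
\end{equation}
Moreover, for $\theta\ge0$ the following hold on each $U(E_0)$, with absolute constants:
\begin{equation}\label{eq:derivs}
  |\kappa'|\ge\frac{c}{\sqrt{\rho_2+\eps}},\qquad
  \Bigl|\frac{\kappa''}{\kappa'}\Bigr|+|t'|\le\frac C\rho,\qquad
  |t|\le C\Bigl(1+\log^+\frac1{|\mu|}\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
Up to a common factor, $A_i'$ and $A_k'$ form a basis of the periods of $dx/\sqrt{(x-E)\Pi(x)}$. So $t=\pm A_k'/A_i'$ is a branch of the inverse modular function of the cross ratio $\mu$. Now $\mu$ is real exactly on the circumcircle of $\Delta$. Also $t=e^{\pm\pi\I/3}$ at the center of an equilateral triangle. Hence $t$ maps the circumscribed disc conformally onto the ideal triangle or its conjugate, sending $e_i,e_j,e_k$ to $\infty,1,0$.

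Thus $\Re t$ dominates the harmonic measure of the arc $e_ie_j$. This measure is $(\angle e_iEe_j-\angle e_ie_ke_j)/\pi$, which gives the first inequality in \eqref{eq:angles}. The second is symmetric.

Put $K(\mu)={}_2F_1(\frac12,\frac12;1;\mu)$. In Legendre's normal form, we have up to numerical factors
\[
  \kappa'=\frac{K(\mu)}{\sqrt{(e_j-e_i)(E-e_k)}},\qquad
  t'=\frac{\mu'}{\mu(1-\mu)K(\mu)^2}.
\]
Then \eqref{eq:derivs} follows from the logarithmic growth of $t$ at $\mu=0$ and the bounds
\[
 |K|\ge\frac{c}{\sqrt{1+|\mu|}},\qquad
 \Bigl|\frac{K'}K\Bigr|\le\frac C{|1-\mu|},\qquad
 \Bigl|\frac{\mu'}{\mu}\Bigr|+\Bigl|\frac{\mu'}{1-\mu}\Bigr|\le\frac4\rho .\qedhere
\]
\end{proof}

\subsection*{Three rays}
Let $x=e_i+sv$ $(s\ge0,\ |v|=1)$ be the ray opposite to the bisector of $\Delta$ at $e_i$. Let $\gamma_i$ be its lift running from $0$ to $\omega_i/2$.

\begin{lemma}\label{lem:ray}
If $E\in U(E_0)$, then $|\arg(p\,dz)|\le\pi/3$ on $\gamma_i$. Moreover $|x-E|\asymp s+\rho_i$ and $|x-e_j|\asymp s+|e_i-e_j|$ there.
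\end{lemma}
\begin{proof}
For $w\in\Delta$, the number $(e_i-w)/v$ has non-negative real part. This gives the distance estimates. Put $\alpha(w)=\arg((x-w)/v)\in[-\pi/2,\pi/2]$. The angles $\alpha(e_j)$ and $\alpha(e_k)$ have opposite signs, and $\alpha(E_0)$ lies between them. So for $E=E_0$,
\[
  |\arg(p\,dz)^2|=|\alpha(E_0)-\alpha(e_j)-\alpha(e_k)|\le\pi/2 .
\]
Replacing $E_0$ by $E$ changes this by $O(c_0)$. Finally, $p\,dz\sim dz/z$ near $0$, which fixes the sign.
\end{proof}

\subsection*{The arms}
Let $\theta>0$ and $u_i:=\log|g_i|$. By \eqref{eq:A}, $u_k-u_j=\pm\Re A_i$. For $x$ on the segment $[e_i,E]$, let $\beta_j(x)\in[0,\pi]$ be the angle between $E-e_i$ and $e_j-x$. Then
\begin{equation}\label{eq:ReA}
   \Re A_i=\pm\frac12\int_{[e_i,E]}
   \left|\frac{x-E}{\Pi(x)}\right|^{1/2}\sin\frac{\beta_j-\beta_k}{2}\,|dx| .
\end{equation}
So $\Re A_i$ has strict and opposite signs on the sides $(e_i,e_j]$ and $(e_i,e_k]$. Since $A_i'\neq0$, the curve $\Re A_i=0$ through $e_i$ is an analytic arc $\Gamma_i$. It leaves $e_i$ along the bisector and ends inside the opposite side.

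For $E=e_i$, the function $-2\log|G|$ is, up to a constant, the Green function of $[e_j,e_k]$ with pole at infinity. Thus
\begin{equation}\label{eq:green}
   u_i<u_j=u_k\qquad\text{at $E=e_i$}.
\end{equation}
Along $\Gamma_i$, the function $\kappa$ is a real parameter, and
\begin{equation}\label{eq:du}
   d\log(g_i/g_j)=\frac{\pi\I}{2}\,t\,d\kappa .
\end{equation}
Since $\Im t\ne0$, the difference $u_i-u_j$ is strictly monotone on $\Gamma_i$. Any two of the $\Gamma_i$ intersect, and $u_1=u_2=u_3$ at an intersection. So all three pass through one point $E_*$.

We call the part of $\Gamma_i$ between $e_i$ and $E_*$ the $i$-th \emph{arm}. On it $u_i\le u_j=u_k$, and $\kappa$ runs over an interval of length $\ell_i=2|A_i(E_*)|/\pi$. By \eqref{eq:A},
\begin{equation}\label{eq:total}
   \ell_1+\ell_2+\ell_3\ge1 .
\end{equation}
These arms are known as the limiting support of the roots of the spectral polynomials; see \cite{MR,STT}. We need the following uniform control of them.

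\begin{lemma}\label{lem:acute}
Fix $\theta_0>0$. For $\theta\ge\theta_0$ the following hold, with constants depending only on $\theta_0$.
\begin{enumerate}
\item On the $i$-th arm, $\rho_j,\rho_k\ge c\eps$. On the second and third arms, $\rho_2\le C\eps$.
\item On each arm, $c\le\Re t\le1-c$ and $|\Im t|\ge c(1+|t|)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We argue by compactness. Rescale a sequence of triangles so that $e_2=0$ and $|e_3|=1$. A subsequence converges to a non-degenerate triangle or, if $Y\to\infty$, to a half-strip with base $[e_2,e_3]$.

Suppose the limit is a triangle. By \eqref{eq:ReA}, the $i$-th arm can approach the sides through $e_i$ only at $e_i$, and only along the bisector. This gives (1), and \eqref{eq:angles} gives the bounds for $\Re t$.

Suppose the limit is a half-strip. The functions $\eps^{-1/2}A_2$ and $\eps^{-1/2}A_3$ converge uniformly on bounded sets. Their limits satisfy the analogue of \eqref{eq:ReA}, with $\beta_1$ constant along the segment. If $E$ is far from the base, then $\beta_1$ is smaller than the other angle along the whole segment. So $\Gamma_2$ and $\Gamma_3$ do not cross a fixed distant section of the strip, and the preceding argument applies to them.

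By \eqref{eq:ReA} and \eqref{eq:green}, the limit of $\eps^{-1/2}(u_1-\min(u_2,u_3))$ is positive on the closed base. Hence the first arm stays away from the base. So $\angle Ee_2e_3$ and $\angle Ee_3e_2$ are bounded below on it, and \eqref{eq:angles} applies again.

In both cases, the bound for $\Im t$ follows from $|t-\frac12|\ge\frac12$.
\end{proof}

\section{The upper bound}\label{sec:upper}
Our main estimate is the following.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that $M_n\le n/2+C$.
\end{theorem}

We put $N:=n+\frac12$ and $B=-N^2E+e_2/4$, and regard the $D_i$ as functions of $E$. The local large parameter is $\Lambda:=\min_i\Lambda_i$, where
\[
   \Lambda_1:=N\rho_1,\qquad
   \Lambda_i:=\frac{N\rho_i}{\sqrt{\rho_i+\eps}}\quad(i=2,3).
\]
By \eqref{eq:derivs}, if $c_0$ is small then $\zeta:=N\kappa$ is a coordinate on $U(E_0)$. Its range contains the disc of radius $c\Lambda(E_0)$ about $\zeta(E_0)$, and
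\begin{equation}\label{eq:dt}
   dt/d\zeta=O(1/\Lambda).
\end{equation}
The proof of the theorem rests on the next lemma.

\begin{lemma}\label{lem:key}
There are absolute constants $C_0$ and $C_1$ with the following property. Suppose that $E_0\in\Delta$ and $\zeta(E_0)=l\in\Z$, and that at $E_0$
\[
  \Lambda\ge C_0,\qquad \delta_l:=(1+|t|)\,|g_i/g_j|^{2N}\le 1/C_0 .
\]
\begin{enumerate}
\item The disc $|\zeta-l|<\frac12$ contains exactly one point $E_l$ with $D_k=(-1)^lD_j$. We have $\zeta(E_l)=l+O(1/\Lambda)$ and
\[
   S_l:=\log\frac{D_i}{D_j}(E_l)=2N\log\frac{g_i}{g_j}(E_0)+O(1/\Lambda).
\]
\item If $|\sin\Im S_l|>C_1\delta_l$, this disc contains a negative root, and $|D_i|<|D_j|,|D_k|$ at that root.
\item If $\theta=0$ and $k=3$, then $\Im S_l\in\frac\pi2+\pi\Z+O(\delta_l)$.
\end{enumerate}
\end{lemma}

An index $l$ satisfying the hypotheses is called \emph{regular}. A regular index is called \emph{resonant} if the inequality in (2) fails. Non-resonant indices give distinct negative roots, both on one arm and on different arms. If $l$ and $l+d$ are regular, then \eqref{eq:du}, \eqref{eq:dt} and (1) give
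\begin{equation}\label{eq:step}
   S_{l+d}-S_l=\pi\I d\,t(E_0)+O(1/\Lambda)\qquad\text{for each fixed $d$}.
\end{equation}
We first deduce the theorem from the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Suppose that $m_n-n/2\to\infty$ along a sequence of $n$ and of moduli $\tau_n=\theta_n+\I Y_n$ with $|\tau_n|\ge1$. Passing to a subsequence, we are in one of two cases.

\smallskip
\emph{Case 1: $\theta_n\ge\theta_0>0$.}
By \eqref{eq:total}, the arms carry at least $N-3$ points at which $\zeta$ is an integer. Fix a large number $J$. We discard the points within $\zeta$-distance $J$ of $E_*$, and those where $\Lambda<J^2$. By Lemma~\ref{lem:acute}(1), only $O(J^2)$ points are discarded, for the following reasons.
\begin{itemize}
\item Suppose $\Lambda_i<J^2$ on the $i$-th arm. Estimating the integral directly gives $N|A_i|\le C\Lambda_i$. So $\zeta$ lies in an interval of length $O(J^2)$.
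\item Suppose $\Lambda_2<J^2$ or $\Lambda_3<J^2$ on the first arm. Then $N\sqrt{\rho_2}=O(J^2)$. Up to a constant, $\log(g_3/g_2)$ is the integral of $p\,dz$ over the side of $H$ above $[e_2,e_3]$. This side has bounded length, and $|p|\le C\sqrt{\rho_2}$ on it. So again $\zeta$ lies in an interval of length $O(J^2)$.
\item Suppose $\Lambda_j<J^2$ or $\Lambda_k<J^2$ on the $i$-th arm, where $i\ne1$. Then $N\ell_i\le CN\sqrt\eps=O(J^2)$.
\end{itemize}
At a remaining point, integrate \eqref{eq:du} over the $\zeta$-interval of length $J$ towards $E_*$. Using \eqref{eq:dt} and Lemma~\ref{lem:acute}(2), we find
\[
   |g_i/g_j|^{2N}\le e^{-cJ(1+|t|)} .
\]
So for large $J$ the remaining indices are regular, and $\delta_l$ is as small as we wish. Since $c\le\Re t\le1-c$, formula \eqref{eq:step} shows that no two consecutive remaining indices are both resonant. Hence $\nu_n\ge n/2-O(1)$, which contradicts Proposition~\ref{prop:degree}.

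\smallskip
\emph{Case 2: $\theta_n\to0$ and $Y_n\to Y_\infty\in[1,\infty]$.}
The triangles converge to a real segment with $e_2\le e_3<e_1$. We consider the interval $(e_3,e_1)$ with $(i,j,k)=(1,2,3)$. If $Y_\infty<\infty$, we also consider $(e_2,e_3)$ with $(i,j,k)=(2,1,3)$.

The limit of $\kappa$ is real on these intervals, and its total variation is at least $1$. For $Y_\infty<\infty$ this is \eqref{eq:A} at $E=e_3$. For $Y_\infty=\infty$ we have $e_2=e_3$, and $|A_1|\to\pi/2$ as $E\to e_2$ by direct integration. Choose compact subintervals on which the total variation exceeds $9/10$.

Let $\tau$ vary in the half-disc $V_n=\{|\tau-\I Y_n|\le c,\ \Re\tau\ge0\}$, with $c$ small and $n$ large. Then $\kappa$ takes the chosen real values on arcs close to these subintervals. The arcs lie in $\Delta$, by the signs in \eqref{eq:ReA}. On them,
\begin{equation}\label{eq:macro}
  \Lambda\ge cN,\qquad |t|+|\log(g_i/g_j)|\le CY_n,\qquad
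  |g_i/g_j|\le e^{-cY_n}.
\end{equation}
Let us check the last bound. If $Y_\infty<\infty$, the limit of $u_i-u_j$ is strictly monotone, negative at $e_i$, and zero at $e_3$. If $Y_\infty=\infty$, then $u_1$ is bounded and $u_2\ge cY_n$ by Lemma~\ref{lem:ray}.

So all indices on these arcs are regular, with $\delta_l\le\delta:=e^{-cNY_n}$. For fixed $l$, the numbers $S_l$ and $t(E_0)$ are holomorphic in $\tau$.

At $\tau=\tau_n$ we have
\begin{equation}\label{eq:smallt}
   c\,\theta_n\le\Re t\to0 .
\end{equation}
Indeed, $E_0$ lies in the thin triangle at a definite distance beyond $e_3$, as seen from $e_j$. So $\angle E_0e_je_3$ is at least a fixed fraction of the angle at $e_j$, which is comparable to $\theta_n$. Also $\angle E_0e_3e_j\to\pi$. Now use \eqref{eq:angles}.

A harmonic function on $V_n$ which is bounded by $b$, and by $b'$ on the diameter, is $O(b\theta_n+b')$ at $\tau_n$. We apply this to
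\[
   \Im(S_{l+d}-S_l)-\pi d\Re t(E_0)\qquad(d=1,2).
\]
This function is $O(1/N)$ by \eqref{eq:step}. On the diameter $\Re t=0$, so it is $O(\delta)$ there by Lemma~\ref{lem:key}(3). Hence at $\tau_n$,
\[
   \Im(S_{l+d}-S_l)=\pi d\Re t+O(\theta_n/N+\delta).
\]
If both $l$ and $l+d$ are resonant, then \eqref{eq:smallt} forces $\theta_n=O(\delta)$. Applying the same estimate to $\Im S_l$ itself, we then get
\[
   \Im S_l\in\tfrac\pi2+\pi\Z+O(NY_n\delta),
\]
so $l$ is not resonant after all.

Thus resonant indices differ by at least $3$, and $\nu_n\ge\frac23\cdot\frac9{10}n-O(1)$. This again contradicts Proposition~\ref{prop:degree}.
\end{proof}

It remains to establish the lemma.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
All estimates below are uniform for $E\in U(E_0)$.

\smallskip
\emph{Step 1.} We show that
\begin{equation}\label{eq:wkb}
    D_i=2N\,g_i^{2N}\bigl(1+O(1/\Lambda_i)\bigr)\qquad(i=1,2,3).
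\end{equation}
Equation \eqref{eq:lame} reads $y''=\bigl(N^2p^2-\frac14(\wp-e_2)\bigr)y$. By Lemma~\ref{lem:ray}, we can apply Fact~\ref{fact:LG} on $\gamma_i$, with
\[
   V=\frac{5\,\wp'^2}{16\,p^5}-\frac{\wp''}{4p^3}+\frac{\wp-e_2}{4p}.
\]
The poles at $z=0$ cancel, so the part $s\ge1$ of the ray contributes $O(1)$ to $\int|V\,dz|$.

Let $s\le1$ and $i=2$ or $3$. Then $|\wp'|^2=4|\Pi|\asymp s(s+\eps)$, while $\wp''$ and $\wp-e_2$ are $O(s+\eps)$. Therefore this part contributes at most
\[
   C\int_0^1\sqrt{\frac{s+\eps}{s}}\,\frac{ds}{(s+\rho_i)^{3/2}}
   \le C\,\frac{\sqrt{\rho_i+\eps}}{\rho_i}=\frac{CN}{\Lambda_i}.
\]
For $i=1$ the same holds with $1$ in place of $\eps$.

The solution given by Fact~\ref{fact:LG}, with $\xi=\log G$, is asymptotic to $z^{n+1}$. So it equals $\varphi$, and
\begin{equation}\label{eq:phi}
   (\varphi^2)'=2N\,G^{2N}\Bigl(1+O\Bigl(\frac1{\Lambda_i}+\frac{|p'|}{N|p|^2}\Bigr)\Bigr)
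\end{equation}
on $\gamma_i$. Since $p'(\omega_i/2)=0$, this proves \eqref{eq:wkb}.

\smallskip
\emph{Step 2.} Write $R:=D_k/D_j=\exp(\pi\I\zeta+\eta)$. Since $t$ can be large, we need the sharper bound
\begin{equation}\label{eq:eta}
    (1+|t|)\,\eta=O(1/\Lambda).
\end{equation}
Let $i=2$. By \eqref{eq:derivs}, $|t|\le C(1+\log^+(\rho_3/\rho_2))$. When $\rho_3/\rho_2$ is large, we have $\Lambda_1,\Lambda_3\ge c\Lambda_2\rho_3/\rho_2$. So \eqref{eq:eta} follows from \eqref{eq:wkb}. The case $i=3$ is the same.

Let $i=1$. Then
\[
  |t|\le C\bigl(1+\log^+(1/\rho_1)+\log^+(\rho_2/\eps)\bigr).
\]
When $\rho_1$ is small, $\eta=O(1/N)=O(\rho_1/\Lambda_1)$, which handles the second term. So it suffices to prove $\eta=O(1/(b\Lambda_2))$ when $b:=\frac1{4\pi}\log(\rho_2/\eps)$ is large.

Let $\Omega$ be the disc of radius $b$ about $\omega_2/2$. The Fourier series of $\wp$ shows that $\wp-e_2$, $\wp'$ and $\wp''$ are $O(\eps e^{2\pi b})=O(\sqrt{\eps\rho_2})$ on $\Omega$. In particular, $p/p(\omega_2/2)$ is close to $1$ there.

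Let $z_*$ be the last point of $\gamma_2$ on $\partial\Omega$. By Lemma~\ref{lem:ray}, $\Re(p\,dz)>0$ on the segment from $z_*$ to any point of the concentric disc $\Omega'$ of radius $b/10$. On such a segment,
\[
  \int|V\,dz|\le Cb\sqrt{\eps\rho_2}\,\rho_2^{-3/2}\le CN/\Lambda_2 .
\]
Hence \eqref{eq:phi} holds on $\Omega'$, and the holomorphic function $\log\bigl((\varphi^2)'/(2NG^{2N})\bigr)$ is $O(1/\Lambda_2)$ there.

The side of $H$ from $\omega_2/2$ to $-\omega_3/2$ has bounded length, so it lies in $\Omega'$. Since $(\varphi^2)'$ and $G^{2N}$ are odd, $\pm\eta$ is the difference of the values of this function at the two ends of that side. Cauchy's estimate now gives $\eta=O(1/(b\Lambda_2))$.

\smallskip
\emph{Step 3.} By \eqref{eq:eta} and Rouch\'e's theorem, $R=(-1)^l$ has exactly one solution $\zeta_l$ in the disc, and $(1+|t|)|\zeta_l-l|=O(1/\Lambda)$. With \eqref{eq:du} and \eqref{eq:wkb}, this proves (1).

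Put $r:=D_i/D_j$ and $r_l:=e^{S_l}$. On the disc $|\zeta-\zeta_l|\le|r_l|$, we have
\[
   r=r_l\bigl(1+O(\delta_l)\bigr),\qquad
   (-1)^lR-1=\pi\I(\zeta-\zeta_l)\bigl(1+O(1/C_0)\bigr).
\]
So for each $\sigma=\pm1$, the equation $(-1)^lR=1+\sigma r$ has one simple solution in this disc. By \eqref{eq:heron} it is a simple zero of $q$, and by \eqref{eq:cos} we have $h_ih_j=\sigma$ there. Thus $h_iD_i/(h_jD_j)=\sigma r$.

If $|\sin\Im S_l|>C_1\delta_l$, then $\Im r$ has the same strict sign at the two zeros. Hence exactly one of them is a negative root. This proves (2).

Finally, let $\theta=0$ and $k=3$. For real $E$, the numbers $D_1,h_1,h_2$ are real and $D_2$ is purely imaginary. So $r$ is purely imaginary. By \eqref{eq:T} and \eqref{eq:cos},
\[
   |R|^2=h_i^2-h_j^2r^2=1+|r|^2 .
\]
By \eqref{eq:eta}, there is a real point with $(1+|t|)|\zeta-l|=O(1/\Lambda)$ at which $\arg R=\pi l$. By the last identity, it is within $\zeta$-distance $O(|r_l|^2)$ of $\zeta_l$. This proves (3).
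\end{proof}

\section{Rhombic tori and the density formula}\label{sec:rhombic}
In this section $\tau$ is fixed, with $\theta>0$. By Case~1 above, the $i$-th arm carries $\ell_in+O(1)$ regular indices.

\subsection*{Symmetric arms}
\begin{proposition}\label{prop:sym}
If $e_i$ is symmetric, then the equation \eqref{eq:lame} corresponding to $E_l$ has unitary monodromy for all even indices $l$ on the $i$-th arm, with $O(1)$ exceptions. Hence
\[
   m_n(L)\ge\frac n2\sum_{e_i\ \mathrm{symmetric}}\ell_i-O(1).
\]
\end{proposition}
\begin{proof}
A rotation of the lattice does not change the ratios of the $D$'s. So we may assume that $\omega_i$ is real and $\bar\omega_j=\omega_k$. Then the arm is real, and
\[
   \overline{D_i(B)}=D_i(\bar B),\qquad \overline{D_j(B)}=D_k(\bar B).
\]
The map $B\mapsto\bar B$ preserves the equation $D_k=(-1)^lD_j$, and acts by $E\mapsto\bar E+O(N^{-2})$. By the uniqueness in Lemma~\ref{lem:key}(1), the point $E_l$ corresponds to a real $B$. Hence $\bar r_l=(-1)^lr_l$.

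For even $l$, the number $r_l$ is real, non-zero and small. By \eqref{eq:cos},
\[
   h_i=r_l^2/2-1,\qquad h_j=-r_l/2 .
\]
Both lie in $(-1,1)$. So the commuting matrices $T_i$ and $T_j$ are simultaneously diagonalizable, with eigenvalues of modulus $1$. Points from different arms are distinct, since $|D_i|<|D_j|=|D_k|$ at $E_l$.
\end{proof}

For the hexagonal lattice all vertices are symmetric. So \eqref{eq:total} gives $M_n\ge n/2-O(1)$. Together with Theorem~\ref{thm:upper}, this proves the first theorem of the Introduction.

\subsection*{Non-symmetric arms}
\begin{lemma}\label{lem:nonconst}
If $e_i$ is not symmetric, then $\Re t$ is not constant on the $i$-th arm.
\end{lemma}
\begin{proof}
Put $w=E-e_i$, $a=1/(e_i-e_j)$ and $b=1/(e_i-e_k)$. Expanding the integral, we get
\[
  A_i=\pm\frac{\pi\I}{4}\sqrt{ab}\;w\Bigl(1-\frac{a+b}{8}w+O(w^2)\Bigr).
\]
The nome $e^{\pm\pi\I t}$ is a constant multiple of $\mu(1-\mu)^{-1/2}(1+O(\mu^2))$, and hence of $w\bigl(1-\frac12(a+b)w+O(w^2)\bigr)$. Therefore
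\[
   \frac{e^{\pm\pi\I t}}{A_i}=\mathrm{const}\cdot\Bigl(1-\frac38(a+b)w+O(w^2)\Bigr).
\]
On the arm, $A_i$ is purely imaginary, so $\sqrt{ab}\,w$ is real to first order. If $\Re t$ were constant, then $\sqrt{a/b}+\sqrt{b/a}$ would be real. Since $a/b$ is not real, this would mean $|a|=|b|$.
\end{proof}

\begin{proof}[Proof of the density formula]
Let $e_i$ be non-symmetric, and fix an integer $K\ge1$. By Lemma~\ref{lem:nonconst}, the points of the open arm where $d\Re t\in\Z$ for some $1\le d\le K$ form a discrete set. Consider a compact arc in its complement. There $\Lambda\ge cN$ and $\delta_l\le e^{-cN}$. By \eqref{eq:step}, resonant indices on this arc differ by more than $K$ when $n$ is large.

Finitely many such arcs cover an arbitrarily large proportion of the arm, and $K$ is arbitrary. So the arm has only $o(n)$ resonant indices, and gives $\ell_in-o(n)$ negative roots. By Case~1, a symmetric arm gives at least $\ell_in/2-O(1)$ negative roots.

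Let $\ell$ be the sum of the $\ell_i$ over the symmetric vertices. Propositions~\ref{prop:degree} and~\ref{prop:sym} now give
\[
   \frac\ell2-o(1)\le\frac{m_n(L)}n\le
   \frac\ell2+(1-\ell_1-\ell_2-\ell_3)+o(1).
\]
In view of \eqref{eq:total}, this shows both that $\ell_1+\ell_2+\ell_3=1$ and that $m_n(L)/n\to\ell/2$.
\end{proof}

\appendix
\section{}
We recall the error bound for the Liouville--Green approximation. Consider
\begin{equation}\label{eq:ode}
    y''=(N^2p^2+\psi)\,y\qquad(N>0)
\end{equation}
along a piecewise smooth path $\gamma$, near which $p$ and $\psi$ are holomorphic and $p\ne0$. Let $\xi$ be a primitive of $p$. The initial point of $\gamma$ may be a singular point at which $\Re\xi\to-\infty$. Put
\[
   V:=p^{-1/2}\bigl(p^{-1/2}\bigr)''-\frac\psi p .
\]

\begin{fact}[{\cite[Chapter~6, Section~11]{O}}]\label{fact:LG}
Suppose that $\Re\xi$ is non-decreasing along $\gamma$, and that $\int_\gamma|V\,dz|<\infty$. Then \eqref{eq:ode} has a solution $y=p^{-1/2}e^{N\xi}(1+f)$ such that
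\[
   |f(z)|,\ \frac{|f'(z)|}{N|p(z)|}\ \le\
   \exp\Bigl(\frac1N\int^z|V\,dz|\Bigr)-1\qquad(z\in\gamma),
\]
where the integral is taken along $\gamma$ from its initial point.
\end{fact}

\end{document}
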